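# An elementary determination of the cluster automorphisms of an acyclic cluster algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we give a new proof of the theorem of Assem, Schiffler and Shramchenko which describes the direct cluster automorphisms of an acyclic cluster algebra as the symmetries of the transjective component. The proof uses no tilting theory and no categorification theorem. It rests on the Laurent phenomenon and the Perron–Frobenius theorem, and its main step treats the Dynkin, euclidean and wild types together.

## 1. Introduction

The cluster algebras of Fomin and Zelevinsky [FZ] come with distinguished sets of generators, the clusters, which are related by mutations. Assem, Schiffler and Shramchenko [ASS] introduced the group $\operatorname{Aut}\mathcal A$ of automorphisms of a cluster algebra $\mathcal A$ that respect this structure. They also introduced its subgroup $\operatorname{Aut}^+\mathcal A$ of direct automorphisms, which preserve the orientation of the quivers. Their main theorem on acyclic cluster algebras reads as follows.

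**Theorem 1.1** ([ASS, Theorems 1.1, 3.8 and 3.11]). *Let $Q$ be a finite connected acyclic quiver with $n$ points, $\mathcal A$ its cluster algebra, and $\Gamma_{tr}$ the transjective component of the Auslander–Reiten quiver of its cluster category.*

(a) *We have $\operatorname{Aut}^+\mathcal A\cong \operatorname{Aut}(\Gamma_{tr})/\operatorname{Stab}(\Gamma_{tr})_0$, where $\operatorname{Stab}(\Gamma_{tr})_0$ consists of the automorphisms fixing every point.*

(b) *If $n\ge2$ and $\mathbb ZQ\cong\mathbb Z\Delta$, where $\Delta$ is a tree or of type $\tilde{\mathbb A}$, then $\operatorname{Aut}\mathcal A=\operatorname{Aut}^+\mathcal A\rtimes\mathbb Z_2$, and this product is not direct.*

As in [ASS], automorphisms of a translation quiver commute with the translation $\tau$. The hypothesis of (b) covers the case $\Gamma_{tr}\cong\mathbb Z\Delta$ as well as the Dynkin case. If $n=1$, then $\mathcal A=\mathbb Z[x,2/x]$ and the three automorphism groups have order two. Thus (a) holds, while (b) has to exclude this case, as the table in [ASS, §3.3] also shows. From now on, $n\ge 2$.

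The difficulty is to show that a cluster automorphism cannot move a transjective cluster variable out of the transjective component. In [ASS], this is deduced from three substantial results:

- the bijection of Caldero and Keller between clusters and tilting objects [CK];
- the identification of the quiver of a seed with that of a cluster-tilted algebra [BMR];
- the description of the tilting objects with acyclic quiver as slices [ABS].

One can also appeal to the connectedness of the set of acyclic seeds [CK, Corollary 4], whose proof again goes through tilting theory. For finite type, Chang and Zhu [CZ] have an approach by root systems.

We replace these results by two short arguments. The first adds up inequalities given by the Laurent phenomenon and uses skew-symmetry to turn them into equalities (Proposition 2.2). The outcome is a form of the tropical duality of Nakanishi and Zelevinsky [NZ, Theorem 1.2]. They deduce it from the sign-coherence of $c$-vectors, established in [DWZ] by means of quivers with potentials. Our proof does not assume sign-coherence. Valuations are also combined with the skew-symmetric form in the work of Cao [Ca] and of Cheung, Magee, Mandel and Muller [CMMM], which builds on sign-coherence or scattering diagrams.

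The second argument shows, by looking at one eigenvector of the Coxeter matrix, that any two friezes of shape $\mathbb ZQ$ in $\mathcal A$ meet (Proposition 3.5). The use of Perron–Frobenius theory for Coxeter matrices is classical, see [PT, Rin]. Representation theory enters only through the standard description of $\Gamma_{tr}$, which is needed to connect the result with the statement above.

Section 2 contains the definitions and the duality, which hold for arbitrary connected quivers. Section 3 deals with acyclic quivers and ends with the proof of the theorem.

## 2. Cluster automorphisms and degrees

### 2.1. Cluster algebras

Although $\mathcal A$ has no frozen variables, we need some as a tool. Let $N\ge n$. A *seed* $s$ consists of free generators $s_1,\dots,s_N$ of a field of rational functions over $\mathbb Q$ and a skew-symmetric integer $N\times N$ matrix $B_s=(b_{ij})$. Its *cluster variables* are $s_1,\dots,s_n$, and the other variables are *frozen*. Its *quiver* has points $1,\dots,n$ and $[b_{ij}]_+$ arrows from $i$ to $j$, where $[b]_+=\max(b,0)$.

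For $k\le n$, the mutation $\mu_k$ replaces $s_k$ by $s_k'$, where
$$s_ks_k'=\prod_i s_i^{[b_{ik}]_+}+\prod_i s_i^{[-b_{ik}]_+}.\tag{2.1}$$
The usual rule for mutating the matrix can be written
$$B_{\mu_ks}=EB_sE^T,\tag{2.2}$$
see [BFZ, (3.2)]. Here $E$ is the identity matrix with its $k$th column replaced by $m-e_k$, and $m$ is the exponent vector of *either* monomial on the right of (2.1).

All seeds are obtained from an initial one by mutating and by renumbering $1,\dots,n$. We assume that the initial quiver is connected. Then so are all the others, and the two monomials in (2.1) are distinct.

The *Laurent phenomenon* [FZ] states that every cluster variable lies in $\mathbb Z[s_1^{\pm1},\dots,s_N^{\pm1}]$, for every seed $s$. Since (2.1) involves no subtraction, cluster variables take positive values when the $s_i$ are positive real numbers. We write $z\doteq z'$ if $z/z'$ is a Laurent monomial in the frozen variables. The next lemma is well known, compare [GLS].

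**Lemma 2.1.** *If a product of cluster variables has a single term when expanded in a seed $s$, then each factor $z$ satisfies $z\doteq s_j$ for some $j\le n$.*

*Proof.* The Laurent polynomials with a single term are the units of $\mathbb Q[s_1^{\pm1},\dots,s_N^{\pm1}]$. Hence $z=\kappa\prod s_j^{m_j}$, with $\kappa$ a positive integer. For $j\le n$ we have $m_j\ge0$, because $z$ is a Laurent polynomial in $\mu_js$.

Write $z=t_k$ for some seed $t$. Each $s_j$ with $j\le n$ and $m_j>0$ has a single term in $t$. By the same argument, its coefficient is a positive integer and its exponents at $t_1,\dots,t_n$ are nonnegative. They are not all zero, by algebraic independence. Substituting in $t_k=\kappa\prod s_j^{m_j}$ gives $m_1+\dots+m_n=1$ and $\kappa=1$. ∎

### 2.2. Main definition

In this subsection $N=n$, and $\mathcal A$ is the ring generated by the cluster variables. As in [ASS], we identify a seed with its cluster, which determines it [GSV].

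**Definition** ([ASS]). A ring automorphism $f$ of $\mathcal A$ is a *cluster automorphism* if there is a cluster $s$ such that $f(s)$ is a cluster and $f(\mu_ks)=\mu_kf(s)$ for all $k$.

Comparing exchange relations, we see that each column of $B_{f(s)}$ equals the same column of $B_s$ up to sign. By skew-symmetry, the signs at neighbouring points agree. Thus $B_{f(s)}=\varepsilon B_s$ with $\varepsilon=\pm1$.

Conversely, let $s,t$ be seeds with $B_t=\varepsilon B_s$. Changing the sign of a matrix does not affect (2.1) and commutes with (2.2). Hence the field automorphism $s_i\mapsto t_i$ commutes with all sequences of mutations. It therefore restricts to a cluster automorphism, and it multiplies the matrix of every seed by $\varepsilon$.

It follows that $f\mapsto\varepsilon$ is a group homomorphism. Its kernel is the group $\operatorname{Aut}^+\mathcal A$ of *direct* cluster automorphisms. The other cluster automorphisms are called *inverse*.

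### 2.3. Degrees and duality

We allow frozen variables again, and assume that the initial matrix is invertible. By (2.2), so is every $B_s$.

Choose real numbers $v(s_1),\dots,v(s_N)$ which are linearly independent over $\mathbb Q$, and regard them as the degrees of the $s_i$. Distinct Laurent monomials then have distinct degrees, so a nonzero Laurent polynomial $z$ has a *top term* and a *bottom term*. Let $v(z)$ be the degree of the top term, and set $v(z/z')=v(z)-v(z')$. We call $v$ a *degree*. It satisfies $v(zz')=v(z)+v(z')$, and $v(z+z')=\max(v(z),v(z'))$ whenever $v(z)\neq v(z')$.

By (2.1), the degrees of the variables of $\mu_ks$ form a basis of the same subgroup of $\mathbb R$ as those of $s$. They are thus independent over $\mathbb Q$, and $v$ is computed by top terms in $\mu_ks$ as well. So the notion of degree does not depend on the seed.

Let $v_s$ be the column vector of the $v(s_i)$, and put $\hat v_s=B_s^Tv_s$. For two seeds $s,t$, let $G^v_{st}$ be the integer matrix whose $j$th column is the exponent vector of the top term of $t_j$, expanded in $s$. Then
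$$v_t=(G^v_{st})^Tv_s,\qquad G^v_{rs}G^v_{st}=G^v_{rt},\qquad \hat v_s=G^v_{st}\hat v_t.\tag{2.3}$$
Indeed, the first identity characterises $G^v_{st}$ and implies the second. It then suffices to check the third for $s=\mu_kt$. In this case $G^v_{st}$ is the matrix $E$ of the exchange monomial of larger degree, and (2.2) gives $\hat v_s=EB_t^TE^Tv_s=E\hat v_t$.

Let $\theta_s(v)\in\mathbb R^n$ consist of the first $n$ coordinates of $\hat v_s$. Its $k$th coordinate is the degree of the first monomial in (2.1) minus that of the second. Let $\bar G^v_{st}$ be the upper left $n\times n$ block of $G^v_{st}$. The upper right block is zero, so
$$\bar G^v_{rs}\bar G^v_{st}=\bar G^v_{rt},\qquad \theta_s(v)=\bar G^v_{st}\,\theta_t(v).\tag{2.4}$$

We say that $v$ is *positive* (or *negative*) *at* $s$ if all coordinates of $\theta_s(v)$ are positive (or negative, respectively). Since $B_s$ is invertible, the vectors $\theta_s(v)$ are dense in $\mathbb R^n$. In particular, such degrees exist.

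**Proposition 2.2.** *If $v$ is positive at $s$ and $w$ is negative at $t$, then $G^v_{st}=G^w_{st}$, and hence also $G^v_{ts}=G^w_{ts}$.*

*Proof.* Put
$$\alpha=v_t-(G^w_{st})^Tv_s,\qquad \beta=w_s-(G^v_{ts})^Tw_t .$$
The coordinate $\alpha_j$ is the $v$-degree of $t_j$ minus the $v$-degree of one of the terms of its Laurent expansion in $s$. Thus $\alpha_j\ge0$, with equality for $j>n$. The same holds for $\beta$. By (2.3),
$$\hat w_t\cdot\alpha=\hat w_t\cdot v_t-\hat w_s\cdot v_s,\qquad \hat v_s\cdot\beta=\hat v_s\cdot w_s-\hat v_t\cdot w_t .$$
These two numbers are equal, because $B_s$ and $B_t$ are skew-symmetric. By hypothesis, the first is at most $0$ and the second is at least $0$. So both vanish, which forces $\alpha=0$.

This means that $(G^v_{st}-G^w_{st})^Tv_s=0$. As the coordinates of $v_s$ are independent over $\mathbb Q$, the two matrices coincide. ∎

## 3. The acyclic case

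### 3.1. Friezes and the transjective component

Number the points of $Q$ so that $i\to j$ implies $i<j$, and let $A=(a_{ij})$, where $a_{ij}$ is the number of arrows from $i$ to $j$. The quiver $\mathbb ZQ$ has points $(m,i)$ with $m\in\mathbb Z$, and arrows $(m,i)\to(m,j)\to(m+1,i)$ for each arrow $i\to j$. Its translation is $\tau(m,i)=(m-1,i)$. We write $a^+=\tau^{-1}a$.

Let $s$ be a seed with quiver $Q$, and put $s^+=\mu_n\cdots\mu_1s$. Each of these mutations takes place at a source, and $s^+$ again has quiver $Q$. Iterating in both directions, we get seeds $s^{(m)}$ for $m\in\mathbb Z$. The variables $s_a=s^{(m)}_i$, for $a=(m,i)$, form the *frieze* of $s$, see [AReS]. The exchange relations read
$$s_as_{a^+}=p_a+q_a\prod_{a\to b}s_b ,\tag{3.1}$$
where $p_a,q_a$ are monomials in the frozen variables, and $p_a$ is the first monomial of (2.1).

For the rest of this subsection $N=n$, so that $p_a=q_a=1$, and $x$ is the initial seed of $\mathcal A$. An *anti-automorphism* of $\mathbb ZQ$ reverses the arrows and conjugates $\tau$ to $\tau^{-1}$.

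**Lemma 3.1.** *For each automorphism (or anti-automorphism) $\gamma$ of $\mathbb ZQ$, there is a direct (or inverse, respectively) cluster automorphism $f_\gamma$ such that $f_\gamma(x_a)=x_{\gamma a}$ for all $a$.*

*Proof.* Call a full subquiver $\Sigma$ on points $(m_1,1),\dots,(m_n,n)$ a *section* if $(m_i,i)$ and $(m_j,j)$ are neighbours whenever $i$ and $j$ are. We claim that the variables on $\Sigma$ form a seed with quiver $\Sigma$.

This is clear if all $m_i$ are equal. Otherwise, let $i$ be the largest index for which $m_i$ is maximal. Then $a=(m_i,i)$ is a sink of $\Sigma$. Replacing $a$ by $\tau a$ yields a section, and this replacement is a mutation by (3.1). The claim follows by induction on $\sum_i(m_i-\min_jm_j)$.

Now $\gamma(\{0\}\times Q)$ is a section isomorphic to $Q$ (or $Q^{op}$). By §2.2, the assignment $x_i\mapsto x_{\gamma(0,i)}$ defines a cluster automorphism of the required kind. It sends $x_a$ to $x_{\gamma a}$ for all $a$, because $\gamma$ permutes the relations (3.1). ∎

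We recall the shape of $\Gamma_{tr}$, see [H, BMRRT]. Its points are the indecomposable preprojective and preinjective modules over the path algebra, together with the shifts $P_i[1]$ of the indecomposable projectives. These modules are determined by their dimension vectors [ARS, VIII.2]. Our convention is $\operatorname{rad}P_i=\bigoplus_{j\to i}P_j$, and $I_i$ denotes the indecomposable injective at $i$.

There is a covering of translation quivers $\pi:\mathbb ZQ\to\Gamma_{tr}$ with
$$\pi(-1,i)=I_i,\qquad \pi(0,i)=P_i[1],\qquad \pi(1,i)=P_i .$$
The meshes whose two ends are modules are almost split sequences. If $Q$ is not Dynkin, then $\pi$ is an isomorphism. If $Q$ is Dynkin, then $\pi$ is the quotient by a cyclic group of automorphisms and is the universal covering [Rie]. In both cases, every automorphism of $\Gamma_{tr}$ lifts to $\mathbb ZQ$.

The next lemma comes from the standard computation of denominators, which we need only along the meshes.

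**Lemma 3.2.** *We have $x_a=x_b$ if and only if $\pi a=\pi b$.*

*Proof.* For a Laurent polynomial $z$ in $x$, let $-d(z)_i$ be the least exponent of $x_i$ in $z$. The product in (3.1) is positive on positive real numbers, so it cannot specialise to $-1$ at $x_i=0$. Hence, coordinatewise,
$$d(x_a)+d(x_{a^+})=\Big[\sum_{a\to b}d(x_b)\Big]_+ .$$

Put $\delta(M)=\underline{\dim}\,M$ for a module $M$, and $\delta(P_i[1])=-e_i$. The vectors $\delta(\pi a)$ satisfy the same recursion. For an almost split sequence, this is the additivity of dimension vectors. If $\pi a=P_i[1]$, the sum is $\underline{\dim}\operatorname{rad}P_i-\sum_{i\to j}e_j$. Since $\operatorname{rad}P_i$ is supported at points smaller than $i$, the positive part of this sum is $\underline{\dim}\,P_i-e_i$, as required. The case $\pi a^+=P_i[1]$ is dual.

The initial values agree, so $d(x_a)=\delta(\pi a)$ for all $a$. As $\delta$ is injective, $x_a=x_b$ implies $\pi a=\pi b$.

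For the converse, let $\gamma$ be a covering transformation. Then $d(f_\gamma(x_i))=-e_i$, so $f_\gamma(x_i)=x_ih$ with $h\in\mathbb Z[x_1,\dots,x_n]$. Both factors are Laurent polynomials in the seed $f_\gamma(x)$, so $x_i$ has a single term there. By Lemma 2.1, $x_i=f_\gamma(x_j)$ for some $j$, and applying $d$ gives $j=i$. Thus $f_\gamma=1$. ∎

We may therefore write $X_M=x_a$ for $M=\pi a$. The variables $X_M$ are pairwise distinct.

### 3.2. Comparing two friezes

In this subsection $N=2n$, and the initial matrix is the invertible matrix
$$\begin{pmatrix}A-A^T& I\\-I&0\end{pmatrix}.$$
Let $s$ and $t$ be any two seeds with quiver $Q$. We call a relation (3.1) *frozen for* a degree $v$ if $p_a$ is the monomial of larger degree. We use the Coxeter matrix and the simplicial cone
$$\Phi=-(I-A)(I-A^T)^{-1},\qquad K=\{-(I-A^T)z\mid z\in\mathbb R^n_{\ge0}\}.$$

**Lemma 3.3.** *Let $v$ be a degree, and consider the $n$ exchange relations leading from $s$ to $s^+$.*

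(a) *The degree $v$ is positive at $s$ if and only if it is negative at $s^+$. In this case, all $n$ relations are frozen for $v$, and $\bar G^v_{s^+s}=-I$.*

(b) *If none of the relations is frozen for $v$, then $\bar G^v_{s^+s}=\Phi$ and $\theta_s(v)\in K$.*

*Proof.* Consider the mutation at the source $k$, and let $\theta$ be the vector attached to $v$ just before it. The relation is frozen exactly when $\theta_k>0$. In that case, the $n\times n$ block of $E$ only changes the sign of the $k$th coordinate. Otherwise it acts as the reflection
$$\theta_k\mapsto-\theta_k,\qquad \theta_j\mapsto\theta_j+(a_{jk}+a_{kj})\theta_k\quad(j\ne k).$$
Running through the $n$ mutations forwards or backwards gives (a).

For (b), apply the $n$ reflections in order to any $\theta\in\mathbb R^n$. Let $-z_k$ be the $k$th coordinate just before the $k$th reflection. Then $-z_k=\theta_k-\sum_ia_{ik}z_i$, and the final $k$th coordinate is $z_k-\sum_ja_{kj}z_j$. So $\theta=-(I-A^T)z$ is sent to $(I-A)z=\Phi\theta$. For $\theta=\theta_s(v)$, the hypothesis says that all $z_k$ are positive. ∎

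**Lemma 3.4.** *Let $v$ be positive at $s$, and let $k\le n$. The following are equivalent.*

(i) *$t_k\doteq s_j$ for some $j\le n$.*

(ii) *The relation (3.1) for $t_kt_k^+$ is frozen for $v$.*

(iii) *$t_k^+\doteq s_j^+$ for some $j\le n$.*

*If they hold, then $j$ is the same in* (i) *and* (iii)*, and the families $(t_b)_{(0,k)\to b}$ and $(s_b)_{(0,j)\to b}$, indexed by arrows, agree up to order and $\doteq$.*

*Proof.* Write the relation as $t_kt_k^+=p+R$. Choose $w$ positive at $t$, hence negative at $t^+$. The relation is frozen for $w$. So, in any seed, the product of the $w$-top terms of $t_k$ and $t_k^+$ is a scalar multiple of $p$.

Expand first in $s$. By Proposition 2.2, the $w$-top term of $t_k^+$ is its $v$-top term. The degree $v'$ defined by $v'_s=-v_s$ is negative at $s$. By the same proposition, the $w$-top term of $t_k$ is its $v'$-top term, that is, its $v$-bottom term. Hence
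$$v(p)=v(\text{bottom term of }t_k)+v(t_k^+).$$
Condition (ii) says that $v(p)=v(t_k)+v(t_k^+)$. It therefore holds exactly when $t_k$ has a single term in $s$, which is (i) by Lemma 2.1.

Expand now in $s^+$, where $v$ is negative and the degree $v''$ defined by $v''_{s^+}=-v_{s^+}$ is positive. This time, Proposition 2.2 shows that the $w$-top terms are the $v$-top term of $t_k$ and the $v$-bottom term of $t_k^+$. As before, (ii) is equivalent to (iii).

Assume that the conditions hold, with $t_k\doteq s_j$. The relation $s_js_j^+=p'+R'$ is also frozen for $v$. Thus $v(t_k^+)-v(s_j^+)$ is the degree of a Laurent monomial in the frozen variables. Since the coordinates of $v_{s^+}$ are independent, the index in (iii) is $j$.

Consequently $p+R=u(p'+R')$ for a Laurent monomial $u$ in the frozen variables. Comparing degrees gives $p=up'$, whence $R=uR'$. The last assertion now follows from Lemma 2.1, applied to a seed containing the factors of $R'$. ∎

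We come to the main step.

**Proposition 3.5.** *There are points $a,c$ of $\mathbb ZQ$ such that $t_a\doteq s_c$.*

*Proof.* Suppose not. By Lemma 3.4, if a degree is positive at some $s^{(m)}$, then no relation in the frieze of $t$ is frozen for it. The same holds with $s$ and $t$ interchanged. Thus Lemma 3.3(b) applies along the whole of the other frieze.

Let $v$ be positive at $s$, let $w$ be positive at $t$, and let $w'$ be negative at $t$, that is, positive at $t^{(-1)}$. By Proposition 2.2, the matrix
$$G=\bar G^v_{ts}=\bar G^{w'}_{ts}$$
does not depend on the choice of $v$ and $w'$. It commutes with $\Phi$, because
$$\Phi G=\bar G^v_{t^+s}=\bar G^w_{t^+s}=-\bar G^w_{ts^+}\Phi=-\bar G^v_{ts^+}\Phi=G\Phi .$$
Here the second and fourth equalities follow from Proposition 2.2, and the others from (2.4) and Lemma 3.3.

For all $m\ge0$, Lemma 3.3(b) gives
$$\Phi^mG\,\theta_s(v)=\theta_{t^{(m)}}(v)\in K,\qquad \Phi^mG^{-1}\theta_t(w')=\theta_{s^{(m)}}(w')\in K .$$
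The vectors $\theta_s(v)$ are dense in $\mathbb R^n_{\ge0}$, and so are the vectors $-\theta_t(w')$. Hence the closed convex cone
$$\Lambda=\{u\in\mathbb R^n\mid \Phi^mGu\in K\text{ and }-\Phi^mG^{-1}u\in K\text{ for all }m\ge0\}$$
contains $\mathbb R^n_{\ge0}$. It contains no line, since $K$ contains none, and the invertible matrix $\Phi$ maps it into itself. Brouwer's fixed point theorem, applied to the set of rays of $\Lambda$, yields a nonzero $u\in\Lambda$ with $\Phi u=\rho u$ and $\rho>0$.

For $\theta=-(I-A^T)z$, the equation $\Phi\theta=\rho\theta$ is equivalent to
$$(A+\rho A^T)z=(1+\rho)z .$$
The eigenvector $Gu\in K$ provides a nonzero solution with $z\ge0$. The matrix $A+\rho A^T$ is nonnegative, and it is irreducible because $Q$ is connected. By the Perron–Frobenius theorem, a nonnegative eigenvector of such a matrix spans its eigenspace.

Therefore $Gu=\kappa u$ for some real $\kappa\neq0$. But then $K$ contains both $Gu$ and $-G^{-1}u=-\kappa^{-2}Gu$, hence a line. This is a contradiction. ∎

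**Corollary 3.6.** *For every point $a$ of $\mathbb ZQ$ there is a point $c$ such that $t_a\doteq s_c$ and $t_{a^+}\doteq s_{c^+}$, and such that the families $(t_b)_{a\to b}$ and $(s_b)_{c\to b}$ agree up to order and $\doteq$.*

*Proof.* Let $S$ be the set of points $a$ such that $t_a\doteq s_c$ for some $c$. It is nonempty by Proposition 3.5. Lemma 3.4, applied to the seeds $s^{(m)}$ and $t^{(m')}$, shows that the assertion holds for each $a\in S$. It also shows that $S$ is closed under $\tau^{\pm1}$ and under successors. Since $Q$ is connected, $S$ contains every point. ∎

### 3.3. Cluster automorphisms in the acyclic case

*Proof of Theorem 1.1(a).* Given $g\in\operatorname{Aut}(\Gamma_{tr})$, choose a lift $\gamma$ to $\mathbb ZQ$ and put $\phi(g)=f_\gamma$. Then
$$\phi(g)(X_M)=X_{gM}\qquad\text{for all points }M\text{ of }\Gamma_{tr}.$$
The $X_M$ include the initial cluster, so this formula determines $\phi(g)$. It also shows that $\phi:\operatorname{Aut}(\Gamma_{tr})\to\operatorname{Aut}^+\mathcal A$ is a group homomorphism. Since the $X_M$ are distinct, its kernel is $\operatorname{Stab}(\Gamma_{tr})_0$.

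To prove surjectivity, let $f\in\operatorname{Aut}^+\mathcal A$, and let $s$ be the initial seed of §3.2. The mutations and renumbering that lead from $x$ to $f(x)$ lead from $s$ to a seed $t$ with quiver $Q$. Setting the frozen variables equal to $1$ sends $s_a$ to $x_a$ and $t_a$ to $f(x_a)$.

By Corollary 3.6, we have $f(X_M)=X_{gM}$ for a map $g$ on the points of $\Gamma_{tr}$. This map commutes with $\tau$, and it sends the immediate successors of $M$, counted with multiplicity, to those of $gM$. The same argument applied to $f^{-1}$ shows that $g$ is bijective. Hence $g$ preserves the number of arrows between any two points and extends to an automorphism of $\Gamma_{tr}$. For this automorphism, $\phi(g)=f$. ∎

**Remark 3.7.** The Caldero–Chapoton character sends $P_i[1]$ to $x_i$ and satisfies the relations (3.1) on $\Gamma_{tr}$, see [CK]. It therefore sends $M$ to $X_M$, and $\phi$ is exactly the homomorphism of [ASS, Theorem 3.8]. This identification plays no role in the proof.

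For (b) we follow the idea of [ASS], which is to reflect the transjective component.

*Proof of Theorem 1.1(b).* We first exhibit an anti-automorphism $\sigma$ of $\mathbb Z\Delta$ with $\sigma^2=1$.

If $\Delta$ is a tree, colour its points by $0$ and $1$ so that neighbours have different colours. Then $\mathbb Z\Delta$ is the quiver of pairs $(h,i)$ with $h$ congruent to the colour of $i$ modulo $2$. It has arrows $(h,i)\to(h+1,j)$ for neighbours $i,j$, and $\tau(h,i)=(h-2,i)$. Put $\sigma(h,i)=(-h,i)$.

If $\Delta$ is a cycle with $p$ arrows in one direction and $q$ in the other, then $\mathbb Z\Delta$ is the quiver on $\mathbb Z^2/\mathbb Z(p,-q)$ with arrows $u\to u+e_1$ and $u\to u+e_2$, and $\tau u=u-e_1-e_2$. Put $\sigma u=-u$.

By Lemma 3.1, $f_\sigma$ is an inverse cluster automorphism of order two. It splits the sign homomorphism of §2.2, so $\operatorname{Aut}\mathcal A=\operatorname{Aut}^+\mathcal A\rtimes\mathbb Z_2$.

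We have $f_\sigma f_\tau f_\sigma=f_\tau^{-1}$, and $f_\tau$ is central in $\operatorname{Aut}^+\mathcal A$ by (a). So every inverse cluster automorphism conjugates $f_\tau$ to $f_\tau^{-1}$. Finally $f_\tau^2\ne1$, because $\tau^2P_1=I_1$, and $P_1$ is simple while $I_1$ is not. Hence the product is not direct, for any choice of the complement. ∎
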